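\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{{\bf P}}
\def\cX{{\cal X}}
\def\ord{\operatorname{ord}}

\title{The binomial expansion of $(a+b)^{3n}$ and the theorem of Siegel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The line with three points removed is the first curve on which a new
method for Diophantine finiteness is usually tried. Let
$\cX=\P^1_{\Z}\setminus\{0,1,\infty\}$ and let $S$ be a finite set of
primes. A point of $\cX(\Z[1/S])$ is a rational number $x$ such that $x$
and $1-x$ are both units of $\Z[1/S]$. The statement to be proved,
commonly named after Siegel \cite{siegel} and due in this form to Mahler
\cite{mahler}, is the following.

\medskip
\noindent{\bf Siegel's theorem.} {\em For every finite set $S$ of primes,
$\cX(\Z[1/S])$ is finite.}
\medskip

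This is the theorem that Kim \cite{kim} obtained from the motivic
fundamental group, using $p$-adic Hodge theory, a theorem of Soul\'e, and
the linear independence of $p$-adic iterated integrals. Besides the
classical arguments by Diophantine approximation and linear forms in
logarithms, there are now proofs through modularity \cite{MP,vK}, $p$-adic
period maps \cite{LV}, Skolem's method \cite{poonen}, holonomy bounds
\cite{CDT}, and $p$-divisible groups \cite{pasten}. Some of these are
short, but each rests on a substantial theory. We give here a proof whose
only inputs are unique factorization, the binomial theorem, and the
Bolzano--Weierstrass theorem.

The argument runs as follows. Integral points come from equations $a+b=c$
in coprime positive integers composed of primes in $S$. If there are
infinitely many, compactness provides one such equation together with a
much larger one whose terms are nearly proportional to
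$a^{2n},b^{2n},c^{2n}$. The larger equation then reads
$$ua^{2n}+vb^{2n}=wc^{2n}$$
with $u,v,w$ small and {\em positive}, and we are free to make $n$ odd. On
the other hand, we can weight the terms in the expansion of $(a+b)^{3n}$
so that the middle third disappears while the sum stays divisible by
$c^{2n}$. For odd $n$ the two outer thirds have opposite signs, so that
$$a^{2n}P\equiv b^{2n}Q \pmod{c^{2n}}$$
with $P$ and $Q$ {\em positive} and of size about $c^n$. The two relations
make $uQ+vP$ a multiple of $c^{2n}$. But it is positive and smaller than
$c^{2n}$.

This plan belongs to the hypergeometric method of Thue and Siegel, which
was applied to unit equations by Evertse \cite{evertse} (see also
\cite{HKPW}). The closest earlier work, and the simplest earlier proof
known to us, is that of Beukers and Schlickewei \cite{BS}. We take from it
the idea of comparing one solution with the $2n$-th power of another by
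means of Pad\'e approximants to an integral power of $1-z$. Our $P$ and $Q$
are such approximants and are classical, and the sorting of solutions by
normalized valuations goes back to Mahler. Beukers and Schlickewei prove
much more than finiteness over $\Q$. Even for that alone, however, their
argument needs an identity among three hypergeometric polynomials, bounds
for all three, an inequality for heights, and a non-vanishing lemma saying
that the identities for consecutive $n$ are independent.

The simplification offered here has two parts. First, the non-vanishing
lemma is gone: when $n$ is odd, the number that must not vanish is a sum of
positive terms. Positivity is a familiar device in irrationality proofs,
such as \cite{beukers}, but we have not seen this use of it for the unit
equation. Second, one congruence now suffices in place of a family of
independent identities. Its integrality, size and signs can all be read
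from a single binomial sum, so that neither hypergeometric functions nor
heights appear. The proof uses the ordering of $\Q$, and gives no bound for
the size of the solutions. Its conclusion is exactly that of \cite{kim}.

\section{Exponent vectors}

Enlarging $S$ only adds integral points, so we assume $2\in S$. Let
$m\geq 2$ be the product of the primes in $S$. By an {\em $S$-triple} we
mean a triple $(a,b,c)$ of pairwise coprime positive integers, with all
prime factors in $S$, such that $a+b=c$.

Let $x=r/s$ be a point of $\cX(\Z[1/S])$, written in lowest terms. Then
$1-x=(s-r)/s$ is also in lowest terms, so $|r|$, $|s-r|$, $|s|$, taken in a
suitable order, form an $S$-triple. Up to sign, $x$ is a quotient of two
of its entries. It is therefore enough to show that there are finitely
many $S$-triples.

\begin{lem}
Suppose there are infinitely many $S$-triples. Then there are an $S$-triple
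$(a,b,c)$ with $c>2^{10}$, an odd positive integer $n$, and positive
integers $u,v,w\leq c^{n/2}$ such that
$$ua^{2n}+vb^{2n}=wc^{2n}.$$
\end{lem}
{\em Proof.} Attach to each $S$-triple its exponent vector
$$e(a,b,c)=(\ord_p a,\ \ord_p b,\ \ord_p c)_{p\in S}\in\Z^{3|S|},$$
and measure vectors by the maximum norm. The coordinates of
$e(a,b,c)/\log c$ lie in $[0,1/\log 2]$. Hence there is a sequence of
distinct $S$-triples $(A_i,B_i,C_i)$ for which $e(A_i,B_i,C_i)/\log C_i$
converges, say to $\lambda$. Necessarily $C_i\to\infty$. Put
$\epsilon=1/(8\log m)$, and fix a term $(a,b,c)$ of the sequence such that
$$c>2^{10},\qquad
\left\|\frac{e(a,b,c)}{\log c}-\lambda\right\|<\epsilon.$$

Let $n_i$ be the least odd positive integer with $c^{2n_i}\geq C_i$. Then
$2n_i\log c-\log C_i$ is bounded, so $e(A_i,B_i,C_i)/(2n_i\log c)$ also
converges to $\lambda$. For large $i$ it is therefore within $\epsilon$ of
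$e(a,b,c)/\log c$. Fixing such an $i$ and dropping it from the notation, we
have
$$\|e(A,B,C)-2n\,e(a,b,c)\|<2n\epsilon\log c.$$
Denote the integer on the left by $k$, and set
$$u=\frac{m^kA}{a^{2n}},\qquad v=\frac{m^kB}{b^{2n}},\qquad
w=\frac{m^kC}{c^{2n}}.$$
In each of these positive numbers, every prime of $S$ has exponent between
$0$ and $2k$, and no other prime occurs. So they are integers, and are at
most
$$m^{2k}\leq c^{4n\epsilon\log m}=c^{n/2}.$$
Multiplying $A+B=C$ by $m^k$ gives the required equation. $\Box$

\section{The binomial congruence}

For any integer $d$, possibly negative, the power series $(1+t)^d$ has
integer coefficients, and its coefficient of $t^n$ is
$\binom{d}{n}=d(d-1)\cdots(d-n+1)/n!$.

\begin{lem}
Let $a,b$ be positive integers, let $c=a+b$, and let $n$ be an odd positive
integer. Then there are positive integers $P,Q$ such that
$$a^{2n}P\equiv b^{2n}Q\pmod{c^{2n}},\qquad P+Q\leq(32c)^n.$$
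\end{lem}
{\em Proof.} Let $R$ be the coefficient of $t^n$ in
$$(c+at)^{3n}(1+t)^{-n}.$$
In the first factor, the coefficients of $1,t,\ldots,t^n$ are all divisible
by $c^{2n}$. Hence $c^{2n}$ divides $R$. Writing $c+at=a(1+t)+b$ and
expanding, we also find
$$R=\sum_{j=0}^{3n}\binom{3n}{j}\binom{j-n}{n}a^jb^{3n-j}.$$
The weight $\binom{j-n}{n}$ is positive for $j\geq 2n$ and zero for
$n\leq j<2n$. For $j<n$ it equals $(-1)^n\binom{2n-1-j}{n}$, which is
negative because $n$ is odd. Thus $R=a^{2n}P-b^{2n}Q$, where $P$ and $Q$
are the positive integers
\begin{align*}
P&=\sum_{j=2n}^{3n}\binom{3n}{j}\binom{j-n}{n}a^{j-2n}b^{3n-j},\\
Q&=\sum_{j=0}^{n-1}\binom{3n}{j}\binom{2n-1-j}{n}a^{j}b^{n-j}.
\end{align*}
In each term, the second binomial coefficient is at most $2^{2n}$, and the
monomial in $a,b$ has degree $n$, so is at most $c^n$. Since the
$\binom{3n}{j}$ add up to at most $2^{3n}$, we get
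$P+Q\leq 2^{3n}2^{2n}c^n=(32c)^n$. $\Box$

\medskip
For example, when $n=1$ the congruence comes from the identity
$a^2(2a+3b)-b^3=(a+b)^2(2a-b)$.

\section{The method of Thue with a sign}

{\em Proof of Siegel's theorem.} Suppose there are infinitely many
$S$-triples. Take $(a,b,c)$, $n$, $u$, $v$ as in Lemma 1, and then $P$, $Q$
as in Lemma 2. In the identity
$$a^{2n}(uQ+vP)=Q\,(ua^{2n}+vb^{2n})+v\,(a^{2n}P-b^{2n}Q),$$
both terms on the right are divisible by $c^{2n}$. As $a$ is prime to $c$,
it follows that $c^{2n}$ divides $uQ+vP$. This integer is positive, since
$u,v,P,Q$ all are. Therefore
$$c^{2n}\leq uQ+vP\leq c^{n/2}(32c)^n.$$
This says that $c^{1/2}\leq 32$, contrary to $c>2^{10}$. So there are only
finitely many $S$-triples, and $\cX(\Z[1/S])$ is finite. $\Box$

\begin{thebibliography}{99}

\bibitem{beukers} F. Beukers, A note on the irrationality of $\zeta(2)$ and
$\zeta(3)$. Bull. London Math. Soc. 11 (1979), 268--272.

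\bibitem{BS} F. Beukers and H. P. Schlickewei, The equation $x+y=1$ in
finitely generated groups. Acta Arith. 78 (1996), 189--199.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, Arithmetic holonomy
bounds and effective Diophantine approximation. arXiv:2510.04156.

\bibitem{evertse} J.-H. Evertse, On equations in $S$-units and the
Thue--Mahler equation. Invent. Math. 75 (1984), 561--584.

\bibitem{HKPW} N. Hirata-Kohno, M. Kawashima, A. Po\"els and Y. Washio,
$S$-unit equation in two variables and Pad\'e approximations.
arXiv:2211.14399.

\bibitem{vK} R. von K\"anel, Modularity and integral points on moduli
schemes. arXiv:1310.7263.

\bibitem{kim} M. Kim, The motivic fundamental group of
$\P^1\setminus\{0,1,\infty\}$ and the theorem of Siegel. Invent. Math. 161
(2005), 629--656.

\bibitem{LV} B. Lawrence and A. Venkatesh, Diophantine problems and
$p$-adic period mappings. Invent. Math. 221 (2020), 893--999.

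\bibitem{mahler} K. Mahler, Zur Approximation algebraischer Zahlen I.
Math. Ann. 107 (1933), 691--730.

\bibitem{MP} M. R. Murty and H. Past\'en, Modular forms and effective
Diophantine approximation. J. Number Theory 133 (2013), 3739--3754.

\bibitem{pasten} H. Past\'en, Sobre los teoremas de Shafarevich y Siegel.
arXiv:2601.04284.

\bibitem{poonen} B. Poonen, The $S$-integral points on the projective line
minus three points via finite covers and Skolem's method. In: Arithmetic
Geometry, Number Theory, and Computation, Simons Symposia, Springer, 2021.

\bibitem{siegel} C. L. Siegel, Approximation algebraischer Zahlen.
Math. Z. 10 (1921), 173--213.

\end{thebibliography}

\end{document}
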